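\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\F}{\mathscr F}
\newcommand{\ol}{\overline}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\osc}{\operatorname{osc}}
\title[KPZ equation in an arbitrary medium]{Time-inhomogeneous KPZ equation from Ginzburg--Landau SDEs in an arbitrary medium}
\author{Claude}
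\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We derive a KPZ equation with time-dependent coefficients from weakly asymmetric Ginzburg--Landau SDEs on $N$ sites whose potential is Lipschitz in time and depends on the site in an arbitrary way. The coefficients are explicit and show a crossover when the medium varies on the scale $N^{1/2}$. For convex potentials, the initial heights need only converge uniformly. Already for site-independent potentials, this removes from a theorem of Yang the entropy bound, the a priori regularity hypothesis and the non-vanishing of the nonlinearity. We also treat non-convex potentials, for initial data of bounded entropy, and fluctuations about non-constant time-dependent profiles.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The equation of Kardar, Parisi and Zhang \cite{KPZ} is expected to govern weakly driven one-dimensional interfaces, whatever their microscopic rules. We consider it on $\T=\R/\Z$, in the form
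\begin{equation}\label{eq:kpz}
\partial_t\h=\alpha(t)\partial_y^2\h+\beta(t)|\partial_y\h|^2-b(t,y)\partial_y\h+\sqrt2\,\sigma(t)\xi ,
\end{equation}
where $\xi$ is space-time white noise. We ask whether it remains the scaling limit when the microscopic rules change both in time and from site to site.

\begin{definition}
Fix $T>0$. Let $\T(N)=\Z/N\Z$, and for each $x\in\T(N)$ let $V_x=V^N_x(t,u)$ be a smooth function on $[0,T]\times\R$. The heights $h_x(t)$ solve
\begin{equation}\label{eq:sde}
dh_x=N^{3/2}(\pi_{x+1}-\pi_x)\,dt+N(\pi_{x+1}+\pi_x)\,dt+\sqrt{2N}\,dB_x .
\end{equation}
Here $u_x=N^{1/2}(h_x-h_{x-1})$ are the slopes, $\pi_x=\partial_uV_x(t,u_x)$, and the $B_x$ are independent standard Brownian motions, independent of $h(0)$.
\end{definition}

Yang \cite{Y23} studied \eqref{eq:sde} for a single uniformly convex potential $V_x=\mathscr U(t,u)$. He proved convergence to \eqref{eq:kpz}, with $b=0$, under the following hypotheses.
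\begin{enumerate}
\item The initial relative entropy is at most $N^{3/4-\gamma}$ for some $\gamma>0$.
\item With very high probability, the solution obeys a mesoscopic H\"older bound throughout the time interval.
\item The coefficient $\beta(t)$ never vanishes.
\end{enumerate}
The first excludes deterministic data. The second is an assumption on the solution, which is verified in \cite{Y23} only for time-independent potentials and much smaller entropy.

\emph{Our main result, Theorem \ref{thm:main}, needs none of these hypotheses, and it allows a different potential at every site, with no regularity, periodicity or ergodicity in $x$.}

\subsection{About spatial inhomogeneity}
The asymmetry in \eqref{eq:sde} carries fluctuations around the torus about $N^{1/2}$ times per unit of time. In an inhomogeneous medium the speed depends on the site, so no rigid moving frame exists. We must first change the space coordinate so that the motion becomes a rotation. The rotation then averages the medium.

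Diffusion averages the medium too, and it is the faster mechanism on lengths below $N^{1/2}$. The two averages are different. Independent disorder leaves $\sigma=1$, whereas a macroscopic modulation of the one-site variance gives $\sigma>1$. Formula \eqref{eq:fourier} covers all intermediate cases.

\subsection{The main ideas}
The process \eqref{eq:sde} has no invariant measure. We show that its density with respect to the instantaneous Gibbs measure stays bounded in $L^p$, by letting $p$ decrease in time. The same computation gives a Kipnis--Varadhan inequality for the true process. A single integration by parts between two sites then yields the Boltzmann--Gibbs principles. It uses no spectral gap, log-Sobolev inequality or translation invariance. Finally, we apply the Cole--Hopf transform only after passing to the limit, where the medium has been averaged.

\section{Precise statements of the main results}
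\subsection{The limit equation}
Put $\lambda=\beta/\alpha$. Let $\Psi_\lambda(a)=(e^{\lambda a}-1)/\lambda$, with $\Psi_0(a)=a$. We write $\langle\cdot,\cdot\rangle$ for the pairing on $\T$ and $W$ for a cylindrical Wiener process on $L^2(\T)$.

\begin{definition}
A continuous adapted process $\h$ \emph{solves} \eqref{eq:kpz} if $Z_t=\Psi_{\lambda(t)}(\h_t)$ satisfies, for all $\phi\in C^\infty(\T)$,
\begin{equation}\label{eq:she}
\begin{split}
\langle Z_t-Z_0,\phi\rangle={}&\int_0^t\Big(\langle Z,\alpha\phi''+(b\phi)'\rangle+\dot\lambda\,\langle(\partial_\lambda\Psi_\lambda)(\h),\phi\rangle\Big)ds\\
&+\int_0^t\sqrt2\,\sigma\,\langle e^{\lambda\h}\phi,dW_s\rangle .
\end{split}
\end{equation}
\end{definition}
If $b=0$ and $\lambda$ does not vanish, this says that $\mathbf Z=e^{\lambda\h}$ solves the stochastic heat equation of \cite{Y23},
\[
\partial_t\mathbf Z=\alpha\partial_y^2\mathbf Z+\sqrt2\,\sigma\lambda\mathbf Z\xi+(\dot\lambda/\lambda)\,\mathbf Z\log\mathbf Z .
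\]
The form \eqref{eq:she} remains meaningful when $\lambda$ changes sign.

\begin{theorem}\label{thm:unique}
Let $\alpha,\sigma>0$ and $\lambda$ be Lipschitz, and let $b,\partial_yb$ be bounded. A solution of \eqref{eq:kpz} is determined by its initial data and $W$. Its law is determined by the law of its initial data.
\end{theorem}

\subsection{Deriving \eqref{eq:kpz} from \eqref{eq:sde}}
\subsubsection{Homogenized quantities}
Let $\e=N^{-1/2}$ and $\vartheta=(1-\e)/(1+\e)$. For a sequence $a$ on $\T(N)$, set
\[
\ol a=\frac1N\sum_xa_x,\qquad (\F a)_x=(1-\vartheta)\sum_{j\ge0}\vartheta^ja_{x+1+j}.
\]
Thus $\F$ averages over about $N^{1/2}$ sites, and $\ol{\F a}=\ol a$.

\begin{definition}
Let $\nu_x(du)\propto e^{-V_x(t,u)}du$ be the one-site probability measure at time $t$, and let $\chi_x(t),\kappa_x(t)$ be its second and third moments. The \emph{canonical measure} is $\bigotimes_x\nu_x$ conditioned on $\sum_xu_x=0$. Put
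\[
m=\F\chi,\qquad c_N=\ol\chi,\qquad q_N=\ol{m^2},\qquad k_N=\ol\kappa .
\]
We place site $x$ at the point $y_x(t)$ of $\T$, where
\begin{equation}\label{eq:frame}
y_x(t)=Y_x(t)+2N^{1/2}\int_0^t\frac{ds}{c_N(s)},\qquad Y_x=\frac1{Nc_N}\sum_{z=0}^{x-1}m_z .
\end{equation}
Define $g^N(t,\cdot)$ and $b_N(t,\cdot)$ on $\T$ by linear interpolation of
\[
g^N(t,y_x(t))=h_x(t),\qquad b_N(t,y_x(t))=\partial_tY_x(t).
\]
\end{definition}

\subsubsection{Assumptions}
\begin{ass}\label{ass}
There is a constant $\Lambda$, independent of $N,x,t$, such that:
\begin{itemize}
\item[(A1)] $V_x=V_x^{\rm c}+V_x^{\rm b}$, where $\Lambda^{-1}\le\partial_u^2V_x^{\rm c}\le\Lambda$ and $|\partial_u^dV_x^{\rm b}|\le\Lambda$ for $d=0,1,2$;
\item[(A2)] $|\partial_t\partial_uV_x|\le\Lambda(1+|u|)$;
\item[(A3)] $\nu_x$ has mean zero;
\item[(A4)] $(c_N,q_N,k_N)\to(c,q,k)$ pointwise, and $b_N\to b$ weakly in $L^2([0,T]\times\T)$.
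\end{itemize}
\end{ass}
Condition (A4) only selects a subsequence. Indeed, by Lemma \ref{lem:static} below, $c_N,q_N,k_N$ are uniformly bounded and Lipschitz, $q_N\ge c_N^2\gtrsim1$, and $b_N,\partial_yb_N$ are uniformly bounded. Corollary \ref{cor:profile} removes (A3). The limiting coefficients are
\begin{equation}\label{eq:coef}
\alpha=\frac q{c^3},\qquad\beta=-\frac k{c^3},\qquad\sigma^2=\frac q{c^2},\qquad\mathscr R=\frac{\beta\lambda^2c^2}{12}.
\end{equation}

\subsubsection{Main results}
\begin{theorem}\label{thm:main}
Let Assumption \ref{ass} hold, and suppose that $g^N(0,\cdot)$ converges in law in $C(\T)$ to some $\h_0$. Suppose also that one of the following holds:
\begin{itemize}
\item[(i)] every $V_x(t,\cdot)$ is convex;
\item[(ii)] the laws of $u(0)$ have uniformly integrable densities with respect to the canonical measures at time $0$. Bounded relative entropy is sufficient.
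\end{itemize}
Then \eqref{eq:kpz}, with the coefficients \eqref{eq:coef} and $b$, has a solution $\h$ started from $\h_0$, and
\[
g^N(t,y)-\int_0^t\mathscr R(s)\,ds\ \longrightarrow\ \h(t,y)\qquad\text{in law in }C([0,T]\times\T).
\]
\end{theorem}
By Skorokhod's representation, this is equivalent to uniform convergence in probability under a coupling, as in \cite{Y23}. In case (i), the hypothesis on the initial data is also necessary. We do not know whether (ii) can be dropped for non-convex potentials.

\begin{corollary}\label{cor:hom}
Let $V_x=\mathscr U(t,u)$ be convex, independent of $x$ and $N$, and satisfy {\rm(A1)--(A3)}. Put $\alpha=1/\chi$ and $\beta=-\kappa/\chi^3$. Extend $h_x$ to real $x$ by linear interpolation, and suppose that $y\mapsto h_{Ny}(0)$ converges in law in $C(\T)$. Then
\[
h_{Ny-2N^{3/2}\int_0^t\alpha}(t)-\int_0^t\frac{\lambda^3}{12\alpha}\,ds
\]
converges in law in $C([0,T]\times\T)$ to the solution of \eqref{eq:kpz} with $b=0$ and $\sigma=1$.
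\end{corollary}
This is the main theorem of \cite{Y23} without hypotheses (1)--(3). The constants are compared in Section \ref{sec:cor}.

Without (A3), the interface fluctuates about a profile of size $N^{1/2}$ that varies in space and time. Let $\bar u_x(t,p)$ be the mean of the probability measure proportional to $e^{pu-V_x(t,u)}du$, and let $P(t)$ solve $\sum_x\bar u_x(t,P(t))=0$.

\begin{corollary}\label{cor:profile}
Suppose that {\rm(A1)} holds and that $|\partial_t^d\partial_uV_x|\le\Lambda(1+|u|)$ for $0\le d\le3$. There are deterministic $p_x(t)=P(t)+O(\e)$ and a deterministic profile $\bar h(t)$ with slopes $\bar u_x(t,p_x(t))$ such that
\[
\widetilde V_x(t,u)=V_x\big(t,\bar u_x(t,p_x(t))+u\big)-p_x(t)u
\]
satisfies {\rm(A1)--(A3)}. Theorem \ref{thm:main} holds for $h-\bar h$, with $\widetilde V$ in place of $V$ in all definitions and assumptions.
\end{corollary}

\subsubsection{Examples}
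Let $\hat\chi_j=N^{-1}\sum_x\chi_xe^{-2\pi ijx/N}$. Parseval's identity gives
\begin{equation}\label{eq:fourier}
q_N=\sum_{j\in\T(N)}\frac{|\hat\chi_j|^2}{1+(N-1)\sin^2(\pi j/N)} .
\end{equation}
So modes of wavelength much less than $N^{1/2}$ do not affect $\sigma$, while much longer ones contribute in full.
\begin{itemize}
\item For i.i.d.\ potentials, the law of large numbers gives almost surely $\alpha=1/\E\chi$, $\beta=-\E\kappa/(\E\chi)^3$, $\sigma=1$ and $b=0$.
\item For a smooth modulation $V_x=\mathscr U(t,x/N,u)$, we get $\sigma^2=\int\chi^2/(\int\chi)^2$.
\item If the functions $\partial_t\chi_x$ are equicontinuous in time, Lemma \ref{lem:avg} shows that $b$ does not depend on $y$. It can then be removed by a translation.
\item In general $b$ does depend on $y$. For $V_x=u^2/(2\chi_x)$ with $\chi_x=1+\e\cos 2\pi(x/N+2N^{1/2}t)$, differentiating \eqref{eq:frame} gives $b=2\cos2\pi y$.
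\end{itemize}

\subsection{Previous literature}
\subsubsection{Derivations of KPZ}
Bertini and Giacomin \cite{BG} derived the KPZ equation from ASEP. For \eqref{eq:sde} with one time-independent potential satisfying (A1), Diehl, Gubinelli and Perkowski \cite{DGP} treated stationary data. After \cite{Y23}, Yang studied more general nonlinearities on the line \cite{Y25} and the half-line \cite{Y26}. There the potential depends on neither time nor site, and the initial density is bounded by a power of $N$. We do not treat those domains or nonlinearities. Non-equilibrium fluctuations of the symmetric model go back to Chang and Yau \cite{CY}.

\subsubsection{Inhomogeneous media}
Corwin and Tsai \cite{CT} considered ASEP with bond rates tending to a constant, and obtained a KPZ equation with a spatial potential. A single slow bond is studied in \cite{FGS}. We know of no earlier derivation of the KPZ equation for Ginzburg--Landau SDEs with site-dependent potentials.

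\subsubsection{Methods}
The second-order Boltzmann--Gibbs principle is due to Gon\c calves and Jara \cite{GJ}. Proofs without a spectral gap appear in \cite{GJS} and, by integration by parts for diffusions, in \cite{Ha}. Our averaging over pairs of sites adapts the flows of Jara and Menezes \cite{JM}, and it uses Stein's equation. Differentiating an $L^{p(t)}$ norm is Gross's device \cite{Gr}. Estimate \eqref{eq:ito} is a non-stationary form of the It\^o trick of \cite{GuJ}. The transform of a mollified height, and the constant $1/12$, come from Funaki and Quastel \cite{FQ} and Gubinelli and Perkowski \cite{GP}. A comparison principle was used to reach continuous initial data in \cite{Y20}.

\subsection{Organization and notation}
Section \ref{sec:outline} reduces Theorem \ref{thm:main} to two propositions. Sections \ref{sec:eq}--\ref{sec:bg} develop the estimates, and Sections \ref{sec:lin} and \ref{sec:id} prove the propositions. The corollaries are proved in Section \ref{sec:cor}, and Theorem \ref{thm:unique} in the appendix.

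We write $\|\cdot\|_r$ for the $L^r$ norm under the law of the process. Moment bounds hold for every finite $r$. Implied constants may depend on $r,\Lambda,T$ and on the constants $A,L$ below, but never on $N$. In Sections \ref{sec:eq}--\ref{sec:lin}, we abbreviate $c_N,b_N,g^N$ to $c,b,g$.

\section{Outline for the proof of Theorem \ref{thm:main}}\label{sec:outline}
Call the initial data \emph{regular} if, for some $A$ independent of $N$, we have $|h_0(0)|\le A$ and the law of $(h_0(0),u(0))$ has density at most $A$ with respect to the product of Lebesgue measure and the canonical measure. The next two propositions do not use convexity.

\begin{prop}\label{prop:tight}
For regular data, $g^N$ is tight in $C([0,T]\times\T)$.
\end{prop}

In Section \ref{sec:lin} we define martingales $M^N(\phi)$. They are linear in $\phi\in C^\infty(\T)$ and are Wiener integrals of deterministic functions against $B$, so they do not depend on the initial data. They converge in law to $M_t(\phi)=\int_0^t\sqrt2\sigma\langle\phi,dW\rangle$. Their future increments are independent of the past. Hence, in any joint limit with solutions of \eqref{eq:sde}, $W$ is a Wiener process for the joint filtration.

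\begin{prop}\label{prop:id}
For regular data and any joint limit $(g,M)$ of $(g^N,M^N)$, the process $g-\int_0^\cdot\mathscr R$ solves \eqref{eq:kpz} with the noise $W$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\delta>0$. We construct regular data whose solution $h^\delta$, driven by the same $B$, satisfies
\begin{equation}\label{eq:approx}
\mathbb P\Big(\sup_{t,x}|h_x(t)-h_x^\delta(t)|>3\delta\Big)\le\delta\qquad\text{for large }N.
\end{equation}
Let $U$ be independent and uniform on $[0,\delta]$.

In case (ii), choose $A$ so that, with probability at least $1-\delta$, both $|h_0(0)|$ and the density evaluated at $u(0)$ are at most $A$. On this event put $h^\delta(0)=h(0)+U$, so that $h^\delta=h+U$ at all times. Otherwise take fresh canonical slopes and $h_0^\delta(0)=U$. These data are regular.

In case (i), the difference $d$ of two solutions satisfies
\[
\dot d_x=r_x^+(d_{x+1}-d_x)+r_x^-(d_{x-1}-d_x)
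\]
with $r^\pm_x\ge0$, by convexity and $N^{3/2}\ge N$. So $\max_x|d_x|$ does not increase. By tightness there is a finite set of functions in $C(\T)$ such that, with probability at least $1-\delta$, $g^N(0,\cdot)$ is within $\delta$ of one of them. Let $\psi$ be the first such function, or a fixed one if there is none. Put $h_0^\delta(0)=\psi(0)+U$. Sample the slopes from the canonical measure, conditioned on the interpolated height minus its value at $0$ being within $\delta$ of $\psi-\psi(0)$. By Lemma \ref{lem:static}(e) and the full support of the Brownian bridge, this event has probability bounded below for large $N$. The data are therefore regular, and \eqref{eq:approx} holds.

By \eqref{eq:approx} and Proposition \ref{prop:tight}, $g^N$ is tight. Take a joint subsequential limit of $g^N$, $M^N$ and the approximations with $\delta=1/n$, $n\ge1$. After subtracting $\int\mathscr R$, the limits of the approximations solve \eqref{eq:she} with a common $W$, by Proposition \ref{prop:id}. They converge uniformly in probability to the limit of $g^N-\int\mathscr R$. Every term of \eqref{eq:she} passes to this limit in probability. Theorem \ref{thm:unique} now identifies the law.
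\end{proof}

\section{Equilibrium estimates}\label{sec:eq}
Fix $L>0$, and let $\Omega$ be $\R^{\T(N)}$ modulo the shift $h\mapsto h+L$ of all heights. Equation \eqref{eq:sde} descends to $\Omega$. Put $H_t=\sum_xV_x(t,u_x)$, and let $\mu_t\propto e^{-H_t}dh$ be the Gibbs probability measure on $\Omega$. Under $\mu_t$ the slopes have the canonical law. Regular data have bounded density with respect to $\mu_0$.

For a vector field $v$ on $\Omega$ and $\partial_x=\partial/\partial h_x$, set
\[
|v|^2=\frac1N\sum_xv_x^2,\qquad\nabla^*v=\sum_x(v_x\partial_xH_t-\partial_xv_x).
\]
The generator of \eqref{eq:sde} is $N\sum_x(\partial_x^2-\partial_xH_t\,\partial_x)+\mathcal A\cdot\nabla$, where $\mathcal A_x=N(\pi_{x+1}+\pi_x)$. Since $\partial_xH_t=N^{1/2}(\pi_x-\pi_{x+1})$, telescoping gives $\nabla^*\mathcal A=0$. A function of $u_x$ is \emph{centered} if its $\nu_x$-mean is zero.

\begin{lemma}\label{lem:static}
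The following hold uniformly in $N,x,t$.
\begin{itemize}
\item[(a)] We have $|\pi_x|\lesssim1+|u_x|$, and the density of $\nu_x$ lies between $C^{-1}e^{-Cu^2}$ and $Ce^{-u^2/C}$. Also $\chi_x\asymp m_x\asymp1$ and $|\partial_t\chi_x|+|\partial_t\kappa_x|\lesssim1$.
\item[(b)] Let $f$ be continuous and centered, with $|f|\lesssim(1+|u|)^n$, $n\ge0$. Then $Sf(u)=e^{V_x(t,u)}\int_u^\infty fe^{-V_x}$ satisfies
\[
\pi_xSf-(Sf)'=f,\qquad|Sf|\lesssim(1+|u|)^{n-1},\qquad\E_{\nu_x}[f\psi]=\E_{\nu_x}[\psi'Sf]
\]
for every polynomial $\psi$.
\item[(c)] Under $\mu_t$, any set of at most $3N/4$ slopes has bounded density with respect to the product measure.
\item[(d)] Fix $n$, and let $F^i_x$ be centered functions of $u_x$ with a common polynomial bound. If $a$ is supported on $x_1<\dots<x_n\le x_1+N/4$ with $1\le x_1\le N$, then
\[
\Big\|\sum a_{x_1\dots x_n}F^1_{x_1}\cdots F^n_{x_n}\Big\|_{L^r(\mu_t)}\lesssim\Big(\sum a_{x_1\dots x_n}^2\Big)^{1/2}.
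\]
\item[(e)] With canonical slopes at time $0$, $g(0,\cdot)-g(0,0)$ converges in law to a Brownian bridge with variance parameter $\lim c_N(0)$.
\end{itemize}
\end{lemma}
\begin{proof}
The measure $\nu_x$ is comparable to one proportional to $e^{-V^{\rm c}_x}$, which is concentrated near the minimizer of $V_x^{\rm c}$. By (A3) this minimizer is bounded. This gives (a), except for the time derivatives. These are covariances with $\partial_tV_x$, and (A2) bounds them.

For (b), let $u,s\ge0$. Then $V_x(t,u+s)-V_x(t,u)\ge s(u/\Lambda-C)+s^2/(2\Lambda)-C$, which gives the growth bound for $u\ge0$. For $u<0$ use $\int_u^\infty=-\int_{-\infty}^u$. The identities follow by differentiation and integration by parts.

By (a), the characteristic function of $\nu_x$ at $\theta$ has modulus at most $C/|\theta|$ and at most $1-C^{-1}\min(\theta^2,1)$. The third moments are bounded. Fourier inversion and dominated convergence thus give the uniform local central limit theorem for densities, for the sum of any fixed positive fraction of the slopes. The density in (c) is the density of the sum of the remaining slopes at some point, divided by that of the total sum at $0$. This proves (c).

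For (d), split the range of $x_1$ into four arcs and use (c) to pass to the product measure. Apply Burkholder's inequality in the last index, then Minkowski's inequality, and induct on $n$.

In (e), tightness follows from (d). We have $N^{-1}\sum_{z<x}\chi_z=cY_x+O(\e)$, so under the product measure Donsker's theorem for triangular arrays gives Brownian motion. On $[0,a]$ with $a<1$, the ratio of densities used for (c) converges to the density of the bridge with respect to Brownian motion.
\end{proof}

For distinct sites $x,z$ in an arc, define a constant vector field $e^{xz}$ by
\[
e^{xz}_w=\e\mathbf 1_{x\le w<z}\quad\text{if }x<z,\qquad e^{xz}_w=-\e\mathbf 1_{z\le w<x}\quad\text{if }z<x.
\]
It acts on functions of the slopes as $\partial_{u_x}-\partial_{u_z}$. By Lemma \ref{lem:static}(b), centered functions $f_x$ of $u_x$ and $\tilde f_z$ of $u_z$ satisfy
\begin{equation}\label{eq:pair}
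f_x\,S\tilde f_z-Sf_x\,\tilde f_z=\nabla^*\big(Sf_x\,S\tilde f_z\,e^{xz}\big).
\end{equation}
Any function of the other slopes can be moved inside $\nabla^*$. Note that $S\pi_z=1$.

\section{Non-equilibrium Kipnis--Varadhan inequality}\label{sec:kv}
For a probability density $\q$ with respect to $\mu_t$, let $\E_\q$ be the corresponding expectation, and put
\[
\Ent(\q)=\E_\q\log\q,\qquad I(\q)=N\sum_x\E_{\mu_t}\frac{|\partial_x\q|^2}{\q}.
\]
It suffices to consider compactly supported $\q$ with $I(\q)<\infty$. Integration by parts and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:cs}
|\E_\q\nabla^*v|\le I(\q)^{1/2}\big(\E_\q|v|^2\big)^{1/2}.
\end{equation}
The motion of the Gibbs measure is described by $\Theta_t=\partial_tH_t-\E_{\mu_t}\partial_tH_t$. This is a sum of $N$ terms, but its effect is of order one.

\begin{lemma}\label{lem:drive}
There is $C_0$ such that $\E_\q\Theta_t\le\frac14I(\q)+C_0(\Ent(\q)+1)$ for all $t$ and $\q$.
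\end{lemma}
\begin{proof}
Let $f_x=\partial_tV_x-\E_{\nu_x}\partial_tV_x$. Differentiating (A3) in time gives $\E_{\nu_x}[uf_x]=0$. So $s_x=Sf_x$ is centered, and $|s_x|\lesssim1+|u_x|$ by (A2).

Let $\ell=\lfloor N/8\rfloor$. Apply \eqref{eq:pair} to $f_{w-i}$ and $\pi_{w+j}$, average over $0\le i<\ell$ and $1\le j\le\ell$, and sum over $w$. We get
\[
\sum_xf_x=\sum_w\bar s_w\bar\pi_w+\nabla^*v,\qquad\bar s_w=\frac1\ell\sum_{i=0}^{\ell-1}s_{w-i},\qquad\bar\pi_w=\frac1\ell\sum_{j=1}^\ell\pi_{w+j}.
\]
Here $v_w$ is $\e$ times a linear combination of at most $2\ell$ of the $s_x$, with coefficients in $[0,1]$. By Lemma \ref{lem:static}(c), the variables $v_w$, $N^{1/2}\bar s_w$ and $N^{1/2}\bar\pi_w$ are uniformly sub-Gaussian under $\mu_t$. By Jensen's inequality,
\[
\mathcal X=\frac1N\sum_w\big(v_w^2+N\bar s_w^2+N\bar\pi_w^2\big)
\]
satisfies $\E_{\mu_t}e^{\mathcal X/C}\le C$. The entropy inequality \cite[Appendix 1.8]{KL} gives $\E_\q\mathcal X\lesssim\Ent(\q)+1$. By \eqref{eq:cs}, $\E_\q\sum_xf_x\le\frac14I(\q)+2\E_\q\mathcal X$. Finally, $\E_{\mu_t}\nabla^*v=0$, so $|\E_{\mu_t}\sum_xf_x|\le\E_{\mu_t}\mathcal X\lesssim1$.
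\end{proof}

\begin{prop}\label{prop:fk}
For regular data there are $p_*>1$ and $\varkappa,C>0$, independent of $N$, with the following property. Let $Q$ be a locally bounded Borel function on $[0,T]\times\Omega$ such that $\E_\q Q_t\le\varkappa I(\q)$ for all $t$ and $\q$. Then the measure
\[
\E\big[e^{\int_0^tQ_s(h(s))ds};\ h(t)\in\cdot\,\big]
\]
has a density with respect to $\mu_t$ whose $L^{p_*}(\mu_t)$ norm is at most $C$.
\end{prop}
\begin{proof}
Kill the process when $\sum_xu_x^2$ reaches a large constant. The density $\p_t$ is then the bounded weak solution of a uniformly parabolic Dirichlet problem on a bounded smooth domain. The killing is removed at the end by monotone convergence.

The equation is $\partial_t\p=\mathscr L_t^*\p+(Q_t+\Theta_t)\p$, where $\mathscr L_t^*$ is the $\mu_t$-adjoint of the generator. Let $p=p(t)=1+e^{-2C_0t}$ and $\q=\p^p/\E_{\mu_t}\p^p$. Since $\nabla^*\mathcal A=0$ and $\partial_t\mu_t=-\Theta_t\mu_t$,
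\[
\frac d{dt}\log\|\p_t\|_{L^p(\mu_t)}=\E_\q Q_t+\frac{p-1}p\Big(\E_\q\Theta_t-\frac{I(\q)}p\Big)+\frac{\dot p}{p^2}\Ent(\q).
\]
Insert Lemma \ref{lem:drive}. As $p\le2$ and $\dot p=-2C_0(p-1)$, the total coefficient of $\Ent(\q)$ is nonpositive. The right side is therefore at most $\E_\q Q_t-\varkappa I(\q)+C_0\le C_0$, where $\varkappa=e^{-2C_0T}/8$. Take $p_*=p(T)$.
\end{proof}

From now on the data are regular. Taking $Q=0$ and using H\"older's inequality, we see that \emph{bounds on all moments under $\mu_t$ hold also for the process at time $t$}. We use this without comment. In particular, Lemma \ref{lem:static}(d) and Kolmogorov's criterion give
\begin{equation}\label{eq:space}
\|\langle\psi,\partial_yg(t)\rangle\|_r\lesssim\|\psi\|_{L^2(\T)},\qquad\|\osc h(t)\|_r\lesssim1,
\end{equation}
where $\osc h=\max h-\min h$.

Call a function $G$ on $[0,T]\times\Omega$ a \emph{weight} if it is $C^1$ in $h$ and $|G|+N\max_x|\partial_xG|$ is bounded by a polynomial in $\osc h$ independent of $N$.

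\begin{corollary}
Let $v$ be a vector field that is $C^1$ in $h$, with $v$ and its first derivatives locally bounded. Then
\begin{equation}\label{eq:ito}
\Big\|\int_s^t\nabla^*v\,\Big\|_r\lesssim\Big\|\int_s^t|v|^2\,\Big\|_r^{1/2}.
\end{equation}
If $\sup_{t,x}\|v_x\|_{L^r(\mu_t)}\lesssim a$ for every $r$, and $G$ is a weight, then
\begin{equation}\label{eq:weight}
\E\Big|\int_0^tG\,\nabla^*v\,\Big|\lesssim_Ga .
\end{equation}
\end{corollary}
\begin{proof}
By \eqref{eq:cs}, Proposition \ref{prop:fk} applies to $Q=\mathbf 1_{[s,t]}\big(\pm\gamma\nabla^*v-\gamma^2|v|^2/(4\varkappa)\big)$ for each $\gamma>0$. Thus $\E\exp\int_0^TQ\le C$ for both signs, and the left side of \eqref{eq:ito} is $\lesssim\gamma^{-1}+\gamma\|\int_s^t|v|^2\|_r$. Optimize over $\gamma$. For \eqref{eq:weight}, write $G\nabla^*v=\nabla^*(Gv)+\sum_xv_x\partial_xG$, and use \eqref{eq:ito} and H\"older's inequality.
\end{proof}

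\section{Boltzmann--Gibbs principles}\label{sec:bg}
The spacings $y_{x+1}-y_x=m_x/(Nc)$ are of order $1/N$. For a bounded sequence $a$ and a Lipschitz function $\psi$ on $\T$,
\begin{equation}\label{eq:filter}
\F(a\psi(y))_x=\psi(y_x)(\F a)_x+O(\e\|\psi'\|_\infty),\qquad\ol{\chi\psi(y)}=c\int\psi+O(\e\|\psi'\|_\infty).
\end{equation}
The second formula follows by averaging the first with $a=\chi$.

Fix a smooth probability density $J$ with compact support in $(0,1)$, and let $J_\eta^\pm(y)=\eta^{-1}J(\pm y/\eta)$. For small $\eta$ and $N\ge N_0(\eta)$, define
\[
\omega^\pm_{xz}=\frac{J^\pm_\eta(y_z-y_x)}{\sum_{w}J_\eta^\pm(y_w-y_x)\chi_w},\qquad a^\pm_x=\sum_z\omega^\pm_{xz}a_z .
\]
These coefficients are $O(1/(\eta N))$. They are supported on $O(\eta N)$ sites strictly to the right, respectively left, of $x$. We take $\eta$ so small that these sites lie within $N/8$ of $x$. By construction $\chi^\pm_x=1$.

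Put $\partial^\pm_\eta g(y)=\langle J_\eta^\pm(\cdot-y),\partial_yg\rangle$, a continuous functional of $g\in C(\T)$. By \eqref{eq:filter} and \eqref{eq:space},
\begin{equation}\label{eq:block}
\big\|N^{1/2}u_x^\pm-c^{-1}\partial_\eta^\pm g(y_x)\big\|_r\lesssim_\eta\e .
\end{equation}

\begin{prop}\label{prop:bg}
Let $\phi_x(t)$ be deterministic with $|\phi_x|\le1$. Then
\begin{align}
\e\sum_x\phi_x\pi_x&=\e\sum_x\phi_xu_x^++\nabla^*v+R,\label{eq:bg1}\\
\sum_x\phi_x(\chi_x\pi_x-u_x)&=-\frac12\sum_x\phi_x\kappa_xu_x^-u_x^++\nabla^*v+R.\label{eq:bg2}
\end{align}
In each line $v$ and $R$ depend only on time and the slopes, and
\[
\sup_{t,w}\|v_w\|_{L^r(\mu_t)}\lesssim\sqrt\eta,\qquad\sup_t\|R\|_{L^r(\mu_t)}\lesssim_\eta\e .
\]
\end{prop}
\begin{proof}
Let $\tau_x=Su_x$. By Lemma \ref{lem:static}(b), it is bounded, $\E_{\nu_x}\tau_x=\chi_x$, and $\E_{\nu_x}[u_x\tau_x]=\kappa_x/2$. Put $\hat\tau=\tau-\chi$ and $e_x^\pm=\sum_z\omega^\pm_{xz}\tau_ze^{xz}$. The $w$-th component of $e^\pm_x$ is $O(\e)$, and it vanishes unless $|x-w|\lesssim\eta N$. Summing \eqref{eq:pair} with $\tilde f_z=u_z$ against $\omega^\pm_{xz}$ gives, for any centered $f_x$,
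\begin{equation}\label{eq:move}
f_x=Sf_x\,u_x^\pm-f_x\hat\tau^\pm_x+\nabla^*(Sf_x\,e_x^\pm).
\end{equation}

For $f_x=\pi_x$ we obtain \eqref{eq:bg1}, with $v=\e\sum_x\phi_xe_x^+$ and $R=-\e\sum_x\phi_x\pi_x\hat\tau_x^+$. Here $|v_w|\lesssim\eta$, and $\|R\|_{L^r(\mu_t)}\lesssim\e\eta^{-1/2}$ by Lemma \ref{lem:static}(d).

Now let $f_x=\chi_x\pi_x-u_x$. Then $s_x=Sf_x=\chi_x-\tau_x$ is again centered, and $\E_{\nu_x}Ss_x=-\kappa_x/2$. Use \eqref{eq:move} with the sign $+$. In the two resulting products, apply \eqref{eq:move} with the sign $-$ to $s_x$ and to $f_x$. The factors $u_x^+$ and $\hat\tau_x^+$ involve only slopes to the right of $x$, so they pass inside $\nabla^*$. Hence
\begin{align*}
f_x={}&Ss_x\,u_x^-u_x^+-s_x\hat\tau_x^-u_x^+-s_xu_x^-\hat\tau^+_x+f_x\hat\tau_x^-\hat\tau_x^+\\
&+\nabla^*\big(s_xe_x^++(u_x^+Ss_x-\hat\tau_x^+s_x)e_x^-\big).
\end{align*}
Multiply by $\phi_x$ and sum. Replacing $Ss_x$ by its mean gives the main term of \eqref{eq:bg2}. The rest of the first line is a sum of four trilinear forms in centered variables at distinct sites. By Lemma \ref{lem:static}(d), its norm is $\lesssim N^{1/2}/(\eta N)=\e/\eta$.

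It remains to bound the vector field. Its first part has components
\[
\e\sum_{x\le w<z}\phi_x\omega^+_{xz}s_x(\chi_z+\hat\tau_z),
\]
whose norms are $\lesssim\e(\eta N)^{1/2}=\sqrt\eta$ by Lemma \ref{lem:static}(d). Each component of the second part is a sum of $O(\eta N)$ terms of norm $O(\e(\eta N)^{-1/2})$. This is again $O(\sqrt\eta)$.
\end{proof}

\section{Linear statistics and proof of Proposition \ref{prop:tight}}\label{sec:lin}
\subsection{Averaging along the rotation}
\begin{lemma}\label{lem:avg}
Let $r_x(t)$ be deterministic, bounded and equicontinuous in $t$, uniformly in $x$ and $N$. Let $\Phi^N$ be tight in $C([0,T]\times\T)$. Then, in probability,
\[
\sup_t\Big|\int_0^t\Big(\frac1N\sum_xr_x(s)\Phi^N(s,y_x(s))-\ol{r(s)}\int_\T\Phi^N(s,y)\,dy\Big)ds\Big|\to0 .
\]
\end{lemma}
\begin{proof}
The expression inside the modulus is bilinear, and it is bounded by $2T\|r\|_\infty\|\Phi^N\|_\infty$. By tightness, uniform approximation and mollification in time, we may assume that $r$ is uniformly Lipschitz and that $\Phi^N=a(s)e^{2\pi ijy}$ with $a$ smooth and deterministic. For $j=0$ the expression vanishes. For $j\ne0$, we integrate a uniformly Lipschitz function against $\exp(4\pi ijN^{1/2}\int_0^sc^{-1})$. One integration by parts gives $O(\e)$.
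\end{proof}

\subsection{An SDE for corrected linear statistics}
For $\phi\in C^\infty(\T)$, put $\phi_x=\phi(y_x)$, and likewise $\phi'_x,\phi''_x$. Define
\[
a=\F(\chi\phi),\qquad\iota=\int\phi-\frac{\ol a}c,\qquad X(\phi)=\frac1{Nc}\sum_x(a_x+\iota m_x)h_x,
\]
\[
dM^N(\phi)=\frac{\sqrt{2N}}{Nc}\sum_x(a_x+\iota m_x)\,dB_x .
\]
By \eqref{eq:filter}, $|\iota|\lesssim\e\|\phi\|_{C^1}$. This correction ensures that adding a constant $\ell$ to all heights adds exactly $\ell\int\phi$ to $X(\phi)$.

By \eqref{eq:filter}, the covariation rate of $M^N(\phi)$ and $M^N(\psi)$ is $2c^{-2}\,\ol{m^2\phi\psi}+O(\e)$. Lemma \ref{lem:avg} then gives the convergence of these Gaussian martingales asserted in Section \ref{sec:outline}.

Put $\hat h=h-\ol{mh}/c$ and $n_x=(1-\vartheta)\sum_{j\ge0}\vartheta^jm_{x+j}^2$, so that $\ol n=q_N$.

\begin{lemma}\label{lem:lin}
We have $\|X(\phi)-\langle g,\phi\rangle\|_r\lesssim\e\|\phi\|_{C^1}$, and
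\begin{equation}\label{eq:lin}
\begin{split}
dX(\phi)={}&\Big(\frac1{Nc^3}\sum_xn_x\hat h_x\phi''_x+\langle g,(b\phi)'\rangle\\
&\quad+\frac2c\sum_x(\phi_x+\iota)(\chi_x\pi_x-u_x)+R\Big)dt+dM^N(\phi),
\end{split}
\end{equation}
where $\|R\|_r\lesssim\e\|\phi\|_{C^3}$.
\end{lemma}
\begin{proof}
The first claim is unchanged on replacing $h$ by $\hat h$. It then follows from \eqref{eq:filter} and \eqref{eq:space}, by comparing a Riemann sum with its integral.

The drift of $X(\phi)$ is invariant under adding constants to $h$, so we may evaluate it at $\hat h$. Since $\ol{m\hat h}=0$, the term containing $\partial_t\iota$ disappears. It is enough to compute the drift of $(Nc)^{-1}\sum_xa_xh_x$ at $\hat h$, and then to add $\iota$ times the same expression for $\phi=1$.

The definition of $\F$ gives $(1+\e)a_{x-1}-(1-\e)a_x=2\e\chi_x\phi_x$. So the drift of $h$ contributes exactly
\[
\frac2c\sum_x\phi_x\chi_x\pi_x=\frac2c\sum_x\phi_x(\chi_x\pi_x-u_x)+\frac2c\sum_x\phi_xu_x .
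\]
Summation by parts and Taylor's formula turn the last term into
\begin{equation}\label{eq:transport}
-\frac1N\sum_x\frac{2N^{1/2}}{c^2}m_x\phi_x'\hat h_x+O(\e\|\phi\|_{C^2}\osc h).
\end{equation}

Next we differentiate the coefficients. With $b_x=\partial_tY_x$, we have $\partial_ty_x=2N^{1/2}/c+b_x$. By \eqref{eq:filter},
\begin{equation}\label{eq:dta}
\partial_t\Big(\frac{a_x}c\Big)=\partial_t\Big(\frac{m_x}c\Big)\phi_x+\frac{m_x}cb_x\phi_x'+\frac{2N^{1/2}}{c^2}\F(\chi\phi')_x+O(\e\|\phi\|_{C^2}).
\end{equation}
We need one more order in the third term. Exchanging the order of summation gives
\[
(1-\vartheta)\sum_{j\ge0}\vartheta^j\chi_{x+1+j}(y_{x+1+j}-y_x)=\frac1{Nc}\sum_{j\ge0}\vartheta^jm_{x+j}^2=\frac{n_x}{Nc(1-\vartheta)} .
\]
Since $1-\vartheta=2\e/(1+\e)$, Taylor's formula yields
\[
\frac{2N^{1/2}}{c^2}\F(\chi\phi')_x=\frac{2N^{1/2}}{c^2}m_x\phi'_x+\frac{n_x}{c^3}\phi_x''+O(\e\|\phi\|_{C^3}).
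\]
The diverging term cancels \eqref{eq:transport}, and the next one gives the first term of \eqref{eq:lin}.

Finally, $\partial_t(m_x/c)=N(b_{x+1}-b_x)$. So the first two terms of \eqref{eq:dta} add up to $N(b_{x+1}\phi_{x+1}-b_x\phi_x)+O(\|\phi\|_{C^2}/N)$. Averaging them against $\hat h_x$ gives $\langle g,(b\phi)'\rangle$, with an error of norm $O(\e\|\phi\|_{C^2})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tight}]
Apply \eqref{eq:bg2} with a fixed $\eta$ to the third term of \eqref{eq:lin}. The main term of \eqref{eq:bg2} has bounded moments, and \eqref{eq:ito} controls the divergence. Hence
\[
\|X_t(\phi)-X_s(\phi)\|_r\lesssim\|\phi\|_{C^3}|t-s|^{1/2}.
\]
By \eqref{eq:space}, $\|g(t,y)-g(t,y')\|_r\lesssim|y-y'|^{1/2}$. Taking for $\phi$ a mollifier of width $\delta$ at $y$, we get
\[
\|g(t,y)-g(s,y)\|_r\lesssim\delta^{1/2}+\e\delta^{-2}+\delta^{-4}|t-s|^{1/2}.
\]
If $N^{-4}\le|t-s|\le1$, the choice $\delta=\max(|t-s|^{1/9},N^{-1/5})$ bounds this by $C|t-s|^{1/40}$. If $|t-s|\le N^{-4}$, then \eqref{eq:sde} gives $\|h_x(t)-h_x(s)\|_r\lesssim|t-s|^{3/8}$ directly, and each $y_x$ moves by $O(N^{1/2}|t-s|)$. So the same bound holds. Kolmogorov's criterion and $|h_0(0)|\le A$ finish the proof.
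\end{proof}

\section{Proof of Proposition \ref{prop:id}}\label{sec:id}
In this section $g,c,b$ denote the limits, and we work along a subsequence on which $(g^N,M^N)$ converges. The first bound of \eqref{eq:space} passes to $g$ for smooth $\psi$. We write $g'=\partial_yg$, in the sense of distributions.

Let $\rho$ be an even smooth probability density, rescaled to have support in $[-\delta,\delta]$ with $\delta\le1/8$. Put $\rho^y=\rho(\cdot-y)$, $g_\delta=\rho*g$ and $\mathscr N_\eta=\partial_\eta^-g\,\partial_\eta^+g$. Let $\Psi(t,a)$ be smooth and $L$-periodic in $a$, with all $a$-derivatives (including order zero) uniformly Lipschitz in $t$. Primes on $\Psi$ denote $a$-derivatives. Unless indicated otherwise, $\Psi$ and its derivatives are evaluated at $(s,g_\delta(s,y))$.

\subsection{An approximate It\^o formula}
\begin{lemma}\label{lem:approx}
Uniformly in $t$ and $y$,
\begin{align*}
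\Psi\big|_0^t={}&\int_0^t\Big(\partial_s\Psi+\Psi'\big(\alpha g_\delta''-\rho*(bg')+\beta\rho*\mathscr N_\eta\big)+\sigma^2\|\rho\|_{L^2}^2\Psi''\Big)ds\\
&+\int_0^t\Psi'\,dM(\rho^y)+\mathcal E,
\end{align*}
where $\E|\mathcal E|\lesssim_{\delta,\Psi}\sqrt\eta$.
\end{lemma}
\begin{proof}
Apply It\^o's formula to $\Psi(t,X(\phi))$ with $\phi=\rho^y$, using \eqref{eq:lin}. Since $\int\phi=1$, the function $G=\Psi'(t,X(\phi))$ is defined on $\Omega$ and is a weight. By \eqref{eq:bg2}, \eqref{eq:weight} and \eqref{eq:block}, we may replace the third term of \eqref{eq:lin} by
\[
-\frac1{Nc_N^3}\sum_x\phi(y_x)\kappa_x\,(\partial^-_\eta g^N\,\partial_\eta^+g^N)(y_x).
\]
After multiplication by $G$ and integration in time, the error has $L^1$ norm at most $C_{\delta,\Psi}\sqrt\eta+o(1)$.

The sequences $\kappa_x,n_x,m_x^2$ are uniformly Lipschitz in time, and all the fields that multiply them are tight. Lemma \ref{lem:avg} therefore replaces them by $k_N,q_N,q_N$. This gives the terms with $\beta$, $\alpha$ and $\sigma^2$. The transport term converges because $b_N$ and $\partial_yb_N$ are bounded and converge weakly, while $Gg^N$ converges uniformly in law. The stochastic integral converges jointly with the rest, since its integrand converges uniformly in law and the martingales have bounded brackets \cite[Theorem 2.2]{KP}. Fatou's lemma gives the bound on $\mathcal E$.
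\end{proof}

\subsection{The Kipnis--Varadhan inequality for the limit}
Consider finite sums $v=\sum_jG_j(t,g)\phi_j$, where $\phi_j\in C^\infty(\T)$ and
\[
G_j=F_j(t,\langle g,\psi_1\rangle,\dots,\langle g,\psi_n\rangle),\qquad\psi_i\in C^\infty(\T).
\]
We assume that $F_j$ is continuous in $t$ and smooth in the other variables, with all derivatives of polynomial growth, and that it is invariant under the shift of these variables by $(L\int\psi_i)_i$. Writing $DG_j=\sum_i\partial_iF_j\,\psi_i$, define
\[
\nabla^*v=\sum_j\big(c^{-1}G_j\langle\phi_j',g'\rangle-\langle DG_j,\phi_j\rangle\big).
\]

\begin{lemma}\label{lem:limito}
With a constant independent of $v$,
\[
\E\Big|\int_0^t\nabla^*v\,ds\Big|\lesssim\Big(\E\int_0^t\|v\|^2_{L^2(\T)}ds\Big)^{1/2}.
\]
\end{lemma}
\begin{proof}
Replace $\langle g,\psi_i\rangle$ by $X(\psi_i)$ to obtain weights $G_j^N$, and put $v^N_x=\sum_jG^N_j\phi_j(y_x)$. Its divergence on $\Omega$ is
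\[
\sum_j\Big(G_j^N\,\e\sum_xN\big(\phi_j(y_x)-\phi_j(y_{x-1})\big)\pi_x-\sum_x\phi_j(y_x)\partial_xG_j^N\Big).
\]
By \eqref{eq:filter}, the last sum over $x$ converges to $\langle DG_j,\phi_j\rangle$. By \eqref{eq:bg1}, \eqref{eq:weight} and \eqref{eq:block}, the first term may be replaced under the time integral by $c_N^{-1}G_j^N\langle\phi_j',\partial_\eta^+g^N\rangle$, with an $L^1$ error $C_v\sqrt\eta+o(1)$. Since the spacings are of order $1/N$,
\[
\limsup_N\E\int_0^t|v^N|^2\lesssim\E\int_0^t\|v\|_{L^2(\T)}^2 .
\]
Apply \eqref{eq:ito} with $r=1$. Let $N\to\infty$, and then $\eta\to0$.
\end{proof}

\subsection{The renormalization constant}
For $\eta\le\delta$, put $\bar\rho=\frac12\rho*(J_\eta^++J_\eta^-)$ and
\[
\mathscr Q_\eta=\rho*\mathscr N_\eta-(\bar\rho*g')^2+c\|\bar\rho\|_{L^2}^2 .
\]

\begin{lemma}\label{lem:twelve}
There are constants $\gamma_\eta$, tending to $1/12$ as $\eta\to0$ with $\delta$ fixed, such that for every $\phi\in C^\infty(\T)$,
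\[
\E\Big|\int_0^t\beta\,\langle\phi,\Psi'\mathscr Q_\eta-c^2\gamma_\eta\Psi'''\rangle\,ds\Big|\lesssim_{\phi,\Psi}\sqrt\delta .
\]
\end{lemma}
\begin{proof}
We first work at $y=0$. Let $K_0(a,a')$ be the symmetrization of
\[
\int\rho(w)J_\eta^-(a-w)J_\eta^+(a'-w)\,dw .
\]
It is a smooth probability density that vanishes on the diagonal, and both of its marginals are $\bar\rho$. So $K=K_0-\bar\rho\otimes\bar\rho$ has zero marginals, and
\[
\Gamma(a,a')=\int_{-\infty}^a\int_{-\infty}^{a'}K
\]
is smooth and supported in $[-2\delta,2\delta]^2$. Moreover $|\Gamma|\le1$ and $|\partial_2\Gamma(a,a')|\le\bar\rho(a')\lesssim\delta^{-1}$. Define
\[
v^0(a)=\langle\partial_2\Gamma(a,\cdot),g'\rangle,\qquad v^1(a')=\int\rho(a)\Gamma(a,a')\,da,\qquad\gamma_\eta=\langle\rho,v^1\rangle .
\]
The linear map $g\mapsto v^0$ has trace
\[
-\int\partial_2^2\Gamma(a,a)\,da=\int K(a,a)\,da=-\|\bar\rho\|_{L^2}^2 .
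\]
Hence $c\nabla^*v^0=\langle K,g'\otimes g'\rangle+c\|\bar\rho\|_{L^2}^2=\mathscr Q_\eta(0)$. Since $Dg_\delta(0)=\rho$ and $\langle\rho,v^0\rangle=\langle(v^1)',g'\rangle$, the product rule gives
\begin{align*}
\nabla^*(\Psi'v^0)&=c^{-1}\Psi'\mathscr Q_\eta-\Psi''\langle(v^1)',g'\rangle,\\
\nabla^*(\Psi''v^1)&=c^{-1}\Psi''\langle(v^1)',g'\rangle-\gamma_\eta\Psi'''.
\end{align*}
Therefore
\[
\Psi'\mathscr Q_\eta-c^2\gamma_\eta\Psi'''=\nabla^*(c\Psi'v^0+c^2\Psi''v^1).
\]

Let $v^{(y)}$ be the analogue at the point $y$ of the field on the right, and put $v=\beta\int\phi(y)v^{(y)}dy$. Lemma \ref{lem:limito} applies to $v$. To see this, expand the smooth kernel of $v^0$ in a Fourier series, which converges rapidly and does not involve the mean of $g$, and approximate the $y$-integral by Riemann sums.

By \eqref{eq:space}, $\|v^{(y)}(a)\|_2\lesssim\|\partial_2\Gamma(a-y,\cdot)\|_{L^2}+1\lesssim\delta^{-1/2}$. Also $v^{(y)}(a)=0$ unless $|a-y|\le2\delta$. So $\|v(a)\|_2\lesssim\sqrt\delta$ for every $a$, which proves the estimate.

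Finally, let $F$ be the distribution function of $\rho$. As $\eta\to0$, $\Gamma(a,a')$ tends to $\min(F(a),F(a'))-F(a)F(a')$. Thus
\[
\gamma_\eta\to\int_0^1\!\!\int_0^1\big(\min(s,s')-ss'\big)\,ds\,ds'=\frac1{12}.\qedhere
\]
\end{proof}

\subsection{Conclusion}
Integrate Lemma \ref{lem:approx} against $\phi(y)\,dy$, insert Lemma \ref{lem:twelve}, and let $\eta\to0$. Recall that $\sigma^2=\alpha c$. Up to an error of $L^1$ norm $O(\sqrt\delta)$, the increment $\langle\Psi,\phi\rangle|_0^t$ equals the stochastic integral plus the integral in space and time of $\phi$ times
\begin{equation}\label{eq:drift}
\partial_s\Psi+\frac{\beta c^2}{12}\Psi'''+\alpha\Psi'g_\delta''+\beta\Psi'(g_\delta')^2+c\|\rho\|_{L^2}^2(\alpha\Psi''-\beta\Psi')-\Psi'\rho*(bg').
\end{equation}

Fix $\ell>0$ and $L=2\ell+2$. Choose the periodic function $\Psi$ so that
\[
\Psi(s,a)=\Psi_{\lambda(s)}\Big(a-\int_0^s\mathscr R\Big)\qquad\text{for }|a|\le\ell .
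\]
On the event $\{\sup|g|<\ell\}$ we then have $\alpha\Psi''=\beta\Psi'$ and $\beta c^2\Psi'''/12=\mathscr R\Psi'$. So \eqref{eq:drift} equals
\[
\dot\lambda\,\partial_\lambda\Psi_\lambda+\alpha\,\partial_y^2[\Psi(s,g_\delta)]-b\,\partial_y[\Psi(s,g_\delta)]-\Psi'\big(\rho*(bg')-bg_\delta'\big).
\]
The last bracket equals
\[
-\int\big(g(a)-g(y)\big)\,\partial_a\big[(b(a)-b(y))\rho(a-y)\big]\,da .
\]
Since $\partial_yb$ is bounded, this is at most a constant times the modulus of continuity of $g$ at scale $\delta$.

Move the remaining derivatives onto $\phi$ and let $\delta\to0$. The stochastic integral converges to $\int_0^t\sqrt2\sigma\langle\Psi'(s,g)\phi,dW\rangle$. By locality of stochastic integrals, $\h=g-\int\mathscr R$ satisfies \eqref{eq:she} almost surely on $\{\sup|g|<\ell\}$. Since $\ell$ is arbitrary, the proof is complete.\qed

\section{Proofs of Corollaries \ref{cor:hom} and \ref{cor:profile}}\label{sec:cor}
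\subsection{Proof of Corollary \ref{cor:hom}}
Here $m_x=c=\chi$, $q=\chi^2$, $k=\kappa$ and $Y_x=x/N$. So $b=0$, $\sigma=1$ and $\mathscr R=\lambda^3/(12\alpha)$, and Theorem \ref{thm:main}(i) applies.\qed

To compare with \cite{Y23}, tilt $\nu$ by $e^{pu}$. The mean of $\partial_u\mathscr U$ becomes $p$, and the mean of $u$ becomes $\chi p+\kappa p^2/2+O(p^3)$. Thus $\alpha$ and $\beta$ are the first two derivatives of the former mean with respect to the latter, as in that paper. Also
\[
\frac{\lambda^3}{12\alpha}=\frac{\lambda^3}{12}\E_\nu[u^3\partial_u\mathscr U]+\frac{\lambda^2\alpha}6\E_\nu[u^3],
\]
which is the constant required by the Cole--Hopf computation there. The displayed definition in \cite{Y23} has $u$ instead of $u^3$ in the first expectation, and the displayed limit equation omits the factor $\sqrt2$ carried by the noise in \eqref{eq:sde}.

\subsection{Proof of Corollary \ref{cor:profile}}
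We solve the deterministic version of \eqref{eq:sde} to high accuracy. By (A1), $\partial_p\bar u_x\asymp1$. The derivatives $\partial_t^d\partial_p^j\bar u_x$ with $d\le3$ are uniformly bounded for bounded $p$.

Call a sequence $p_x(t)$ \emph{balanced} if $\sum_x\bar u_x(t,p_x)=0$. In that case $\mathcal H_x[p]=\e\sum_{z=1}^x\bar u_z(t,p_z)$ is periodic in $x$. Let
\[
(\mathcal Dp)_x=(N^{1/2}+1)p_{x+1}-(N^{1/2}-1)p_x .
\]
Then $\mathcal D1=2$, and a geometric series shows that $\mathcal D^{-1}$ has norm $1/2$ on $\ell^\infty$. Starting from $p^{(0)}=P$, define
\[
p^{(j+1)}=P_{j+1}(t)+N^{-1}\mathcal D^{-1}\partial_t\mathcal H[p^{(j)}],\qquad j=0,1,
\]
where $P_{j+1}$ is the unique number that makes $p^{(j+1)}$ balanced. We have $N^{-1}\mathcal H=O(\e)$, so each step gains a factor $\e$ and loses one time derivative. By the implicit function theorem, uniformly in $x$,
\[
\|p^{(1)}-p^{(0)}\|_{C^2[0,T]}\lesssim\e,\qquad\|p^{(2)}-p^{(1)}\|_{C^1[0,T]}\lesssim\e^2 .
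\]

Take $p=p^{(2)}$ and $\bar h=\mathcal H[p]+2N\int_0^tP_2$. Then $\widetilde V$ satisfies (A3) by construction. It satisfies (A1) and (A2) because $p$ and $\partial_tp$ are bounded. The process $h-\bar h$ solves \eqref{eq:sde} with the potentials $\widetilde V$ and the additional deterministic drift
\[
N\mathcal Dp-\partial_t\bar h=\partial_t\big(\mathcal H[p^{(1)}]-\mathcal H[p^{(2)}]\big)=O(\e).
\]
By Girsanov's theorem, removing this drift costs relative entropy $O(\e^2)$, so it changes the law by $O(\e)$ in total variation. Theorem \ref{thm:main} applies.\qed

\appendix
\section{Proof of Theorem \ref{thm:unique}}
Equation \eqref{eq:she} is the weak form of
\[
\partial_tZ=\alpha Z''-(bZ)'+b'Z+F(t,Z)+\sqrt2\sigma(1+\lambda Z)\xi,
\]
where $F(t,\cdot)=\dot\lambda\,(\partial_\lambda\Psi_\lambda)\circ\Psi_\lambda^{-1}$. On the interval $\Psi_{\lambda(t)}([-\ell,\ell])$, the function $F$ is bounded and Lipschitz, uniformly in $t$. Extend it from this interval by constants to a globally Lipschitz $F_\ell$.

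Pass to the mild form using the heat kernel of $\partial_t-\alpha(t)\partial_y^2$, as in \cite[Chapter 3]{Wa}. The $L^1$ norm of the derivative of this kernel and the square of its $L^2$ norm are both $O((t-s)^{-1/2})$. So Picard iteration in the norm $\sup_{t,y}\|Z(t,y)\|_2$ gives, for bounded continuous initial data, a unique solution $Z^\ell$ of the equation with $F_\ell$. It is a measurable function of the initial data and $W$.

Let $\h$ be any solution, and let $\tau_\ell$ be the first time that $\|\h_t\|_\infty\ge\ell$. We may restrict to the event $\|\h_0\|_\infty<\ell$. The same kernel bounds show that
\[
d(t)=\sup_y\E\big[\mathbf 1_{t<\tau_\ell}|Z-Z^\ell|^2(t,y)\big]
\]
is bounded and satisfies $d(t)\lesssim\int_0^t(t-s)^{-1/2}d(s)\,ds$. Hence $d=0$, and $Z=Z^\ell$ before $\tau_\ell$. Since $\h$ is continuous, almost surely it stays below $\ell$ on $[0,T]$ for all large $\ell$. Thus $Z=\lim_\ell Z^\ell$, which proves both assertions.\qed

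\end{document}
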